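\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\ints}{\int_{\partial B}}

\title{Quantitative Quermassintegral Inequalities from Steiner's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the quantitative quermassintegral
inequalities of VanBlargan and Wang for nearly spherical sets. We estimate the
volume of the parallel bodies and read off all the quermassintegrals from
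Steiner's formula, without computing any curvature. Under the volume constraint
in $\mathbb{R}^{n+1}$, we obtain their inequality with a constant $n+2$ times as
large. Under the other constraints, we show that the constant they state fails
for $n\geq5$, and we prove one that is optimal up to a factor of $2$ for $n\geq3$.
\end{abstract}

\section{Introduction}

In this paper, we give an elementary proof of stability in the quermassintegral
inequalities near the ball. The model for such results is the classical
isoperimetric inequality, where one bounds the \textit{isoperimetric deficit}
\begin{align}
\delta(\Omega):=\frac{P(\Omega)}{P(B_\Omega)}-1
\end{align}
from below by a distance between $\Omega\subseteq\mathbb{R}^{n+1}$ and the family
of balls. Here $P$ is the perimeter, and $B_\Omega$ is the ball about the origin
with $\Vol(B_\Omega)=\Vol(\Omega)$. We use the following distance.

\begin{definition}
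The \textit{Fraenkel asymmetry} of $\Omega$ is
\begin{align}
\alpha(\Omega):=\inf_{z\in\mathbb{R}^{n+1}}
\frac{\Vol(\Omega\,\Delta\,(z+B_\Omega))}{\Vol(\Omega)}.
\end{align}
\end{definition}

Fuglede treated small perturbations of the ball in \cite{Fu86} and \cite{Fu89}, by
expanding the perimeter to second order and using spherical harmonics. The
inequality $\delta(\Omega)\geq c(n)\alpha^2(\Omega)$ for general sets was proved by
Fusco, Maggi, and Pratelli in \cite{FMP}. Later, Cicalese and Leonardi showed in
\cite{CL} how to reduce it to Fuglede's estimate.

The quermassintegral inequalities extend the isoperimetric inequality to curvature
integrals. Let $\Omega$ be a convex body with $C^2$ boundary $M$, and let $\sigma_k$
be the $k$-th elementary symmetric function of its principal curvatures. Set
\begin{align}
I_{-1}(\Omega):=\Vol(\Omega),\qquad
I_k(\Omega):=\int_M\sigma_k\,d\mu\quad(0\leq k\leq n).
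\end{align}

\begin{definition}
For $-1\leq j<k\leq n$, the \textit{$(k,j)$-isoperimetric deficit} is
\begin{align}
\delta_{k,j}(\Omega):=\frac{I_k(\Omega)}{I_k(B_{\Omega,j})}-1,
\end{align}
where $B_{\Omega,j}$ is a ball with $I_j(B_{\Omega,j})=I_j(\Omega)$.
\end{definition}

The Alexandrov--Fenchel inequalities give $\delta_{k,j}(\Omega)\geq0$, see \cite{Sch}.
Groemer and Schneider obtained stability estimates for general convex bodies in
\cite{GS}. We use neither result. Our setting is the following one, where $B$ is
the closed unit ball.

\begin{definition}
A set $\Omega=\{rx: x\in\partial B,\ 0\leq r\leq1+u(x)\}$ is
\textit{$\epsilon$-nearly spherical} if $u\in C^2(\partial B)$ and
$\|u\|_{W^{2,\infty}}<\epsilon$, that is, $|u|,|\nabla u|,|D^2u|<\epsilon$ on $\partial B$.
\end{definition}

VanBlargan and Wang studied such sets in \cite{VW}, assuming that $u\in C^3$, that
$I_j(\Omega)=I_j(B)$, and that the barycenter $\bary(\Omega)$ is the origin. Their
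Theorems 1.2 and 1.3 state that, for each $\eta>0$ and all small enough $\epsilon$,
\begin{align}
\delta_{k,-1}(\Omega)&\geq
\bigg(\frac{(n-k)(k+1)}{2n(n+1)^2}-\eta\bigg)\alpha^2(\Omega)
&&\text{when } j=-1,\label{VW1}\\
\delta_{k,j}(\Omega)&\geq
\bigg(\frac{n(n-k)(k-j)}{4(n+1)^2}-\eta\bigg)\alpha^2(\Omega)
&&\text{when } j\geq0.\label{VW2}
\end{align}
Most of their work goes into a second order expansion of $I_k(\Omega)$. They compute
the shape operator of $M$, express $\sigma_k$ through the Newton tensors of $D^2u$,
and integrate by parts term by term. The same formula for $\sigma_k$ is the starting
point of Wang and Yang in \cite{WY} and of Masiello, Paoli, and Salerno in \cite{MPS},
and Zhou and Zhou extended it to space forms in \cite{ZZ}. See also \cite{VW2} for an
approach by inverse curvature flows, and \cite{DGL} for expansions in terms of the
support function.

We reach the expansion through volumes alone. In Section \ref{sec:parallel}, we find
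the radial function of $\Omega+tB$ up to a pointwise error $O(\epsilon)|\nabla u|^2$.
Since $\Vol(\Omega+tB)$ is a polynomial in $t$ whose coefficients are multiples of the
$I_k(\Omega)$, this gives all the expansions at once in Section \ref{sec:Ik}. The
closest use of this device that we know is by Ghomi in \cite[Appendix B]{Gh}, where a
first variation formula is recovered from the volumes of parallel bodies by polynomial
interpolation. In Section \ref{sec:main}, we finish with Fuglede's spherical harmonics
argument, as in \cite{CL} and \cite{VW}, and obtain our main theorem.

\begin{theorem}\label{main}
Let $n\geq1$ and $-1\leq j<k\leq n$. There are $\epsilon_0,C>0$, depending only on $n$,
such that if $\Omega$ is $\epsilon$-nearly spherical with $\epsilon\leq\epsilon_0$ and
$\bary(\Omega)=0$, then
\begin{align}
\delta_{k,j}(\Omega)\geq(c_{n,k,j}-C\epsilon)\,\alpha^2(\Omega),
\qquad c_{n,k,j}:=\frac{(n+2)(n-k)(k-j)}{2n(n+1)^2}.
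\end{align}
\end{theorem}

Taking $j=-1$ gives \eqref{VW1} in every dimension, with its constant multiplied by
$n+2$. In Section \ref{sec:sup}, we also recover the bound on the spherical deviation
in \cite[Theorem 1.4]{VW}, which is the case $j=-1$ of the next theorem. Here $k=n$
must be excluded, because $\delta_{n,j}$ vanishes identically.

\begin{theorem}\label{sup}
In Theorem \ref{main}, suppose also that $k<n$ and $I_j(\Omega)=I_j(B)$. Then, with
$A,C>0$ depending only on $n$,
\begin{align}
\|u\|_{L^\infty}^n\leq
\begin{cases}
C\delta_{k,j}^{1/2}(\Omega) & n=1,\\
C\delta_{k,j}(\Omega)\log\frac{A}{\delta_{k,j}(\Omega)} & n=2,\\
C\delta_{k,j}(\Omega) & n\geq3.
\end{cases}
\end{align}
\end{theorem}

The constant in \eqref{VW2} equals $\frac{n^2}{2(n+2)}c_{n,k,j}$, so Theorem \ref{main}
implies \eqref{VW2} for $n\leq3$. In high dimensions that constant is too large, as we
show in Section \ref{sec:example}.

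\begin{theorem}\label{example}
Let $n\geq3$ and $-1\leq j<k<n$. There are smooth $O(s)$-nearly spherical sets $\Omega_s$,
with $I_j(\Omega_s)=I_j(B)$ and $\bary(\Omega_s)=0$, such that
\begin{align}
\lim_{s\to0^+}\frac{\delta_{k,j}(\Omega_s)}{\alpha^2(\Omega_s)}
=\frac{2(n+1)}{n+3}\,c_{n,k,j}.
\end{align}
In particular, \eqref{VW2} is false whenever $n\geq5$ and $0\leq j<k<n$.
\end{theorem}

\begin{remark}
The discrepancy comes from \cite[Lemma 5.3]{VW}, where the Poincar\'e inequality on
$\partial B$ is applied with the constant $1/n$ in place of $1/\sqrt n$. After this
correction, the argument there gives \eqref{VW2} with the constant
$\frac{(n-k)(k-j)}{4(n+1)^2}$, which Theorem \ref{main} improves in every dimension.
We do not decide whether \eqref{VW2} holds as printed when $n=4$. In that case
Theorem \ref{main} gives $3/4$ of the printed constant.
\end{remark}

\section{Preliminaries}

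\subsection{Nearly spherical sets}

Throughout, $\Omega$ is $\epsilon$-nearly spherical, $M:=\partial\Omega$, and $\rho:=1+u$
is the radial function of $\Omega$. We take $\epsilon$ small in terms of $n$. The letter
$C$ denotes positive constants depending only on $n$, and $O(X)$ denotes a quantity
bounded in absolute value by $CX$. We write $\omega$ for the uniform
\textit{probability} measure on $\partial B$, and $\|\cdot\|$ for the norm of $L^2(\omega)$.

The set $\Omega$ is convex. Indeed, $\Omega=\{F\leq1\}$ for
$F(z):=|z|^2\rho(z/|z|)^{-2}$, $F(0):=0$. This function is $C^1$, and away from the
origin its Hessian is homogeneous of degree $0$ and equals $2\,\mathrm{Id}+O(\epsilon)$.

\subsection{Steiner's formula and the $(k,j)$-isoperimetric deficit}

Let $N$ be the outer unit normal of $M$. By convexity, $(p,s)\mapsto p+sN(p)$ maps
$M\times(0,t]$ bijectively onto $(\Omega+tB)\setminus\Omega$, with Jacobian
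$\sum_{k=0}^n\sigma_ks^k$. Integrating gives Steiner's formula
$\Vol(\Omega+tB)=\Vol(\Omega)+\sum_{k=0}^n\frac{t^{k+1}}{k+1}I_k(\Omega)$, see \cite{Sch}.
Since $I_k(B)=(n+1)\binom nk\Vol(B)$ for $k\geq0$, we can write it as
\begin{align}\label{steiner}
\frac{\Vol(\Omega+tB)}{\Vol(B)}=\sum_{k=-1}^{n}\binom{n+1}{k+1}J_k\,t^{k+1},
\qquad J_k:=\frac{I_k(\Omega)}{I_k(B)}.
\end{align}
Letting $t\to\infty$ shows that $J_n=1$, so $\delta_{n,j}(\Omega)=0$. The quantity $J_k$ is
homogeneous of degree $n-k$ under dilations of $\Omega$. Hence $\delta_{k,j}(\Omega)$, like
$\alpha(\Omega)$, is dilation invariant. If $J_j=1$, then $\delta_{k,j}(\Omega)=J_k-1$.

\section{Computation of $\Omega+tB$ for nearly spherical sets}\label{sec:parallel}

Our goal in this section is to locate the boundary of $\Omega+tB$ along each ray from
the origin. The following lemma is the only geometric estimate that we need.

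\begin{lemma}\label{radial}
For $0<t\leq1$, the radial function $\rho_t$ of $\Omega+tB$ satisfies, at every point of
$\partial B$,
\begin{align}
\rho_t=\rho+t+\bigg(\frac{t}{2(1+t)}+O(\epsilon)\bigg)|\nabla u|^2.
\end{align}
\end{lemma}

\begin{proof}
Fix $x\in\partial B$. Set $\tau:=\rho_t(x)-\rho(x)$ and $v:=\nabla u(x)$, a vector orthogonal
to $x$ with $|v|<\epsilon$. Since $\Omega\subseteq\Omega+tB\subseteq(2+\epsilon)B$, we have
$0\leq\tau\leq2$. The point $q:=(\rho(x)+\tau)x$ lies on the boundary of $\Omega+tB$, so
\begin{align}\label{dist}
t^2=\dist(q,M)^2=\min_{y\in\partial B}|q-\rho(y)y|^2.
\end{align}

Write $y=x\cos\theta+e\sin\theta$, where $0\leq\theta\leq\pi$ and $e$ is a unit vector
orthogonal to $x$. Taylor's formula along this great circle gives
$h:=u(y)-u(x)=\theta\langle v,e\rangle+O(\epsilon)\theta^2$. Because
$\theta-\sin\theta=O(\theta^2)$ and $\theta\leq\frac\pi2|y-x|$, it follows that
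\begin{align}
h=\langle v,y\rangle+O(\epsilon)|y-x|^2,\qquad h^2=O(\epsilon^2)|y-x|^2.
\end{align}
The identity $|rx-r'y|^2=(r-r')^2+rr'|y-x|^2$ now yields
\begin{align}
|q-\rho(y)y|^2&=(\tau-h)^2+(\rho(x)+\tau)\rho(y)|y-x|^2\nonumber\\
&=\tau^2-2\tau\langle v,y\rangle+(1+\tau+O(\epsilon))|y-x|^2.\label{square}
\end{align}
If the coefficient of $|y-x|^2$ is replaced by a constant $a>0$, the last line becomes
$\tau^2+2a-2\langle ax+\tau v,y\rangle$. Its minimum over $y\in\partial B$ is
\begin{align}\label{min}
\tau^2+2a-2\sqrt{a^2+\tau^2|v|^2}
=\tau^2\bigg(1-\frac{2|v|^2}{a+\sqrt{a^2+\tau^2|v|^2}}\bigg).
\end{align}
By \eqref{dist} and \eqref{square}, $t^2$ lies between the values of \eqref{min} at
$a=1+\tau\pm C\epsilon$. For both values, the denominator is $2(1+\tau)+O(\epsilon)$. Taking
square roots,
\begin{align}
t=\tau-\bigg(\frac{\tau}{2(1+\tau)}+O(\epsilon)\bigg)|v|^2.
\end{align}
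In particular $\tau=t+O(\epsilon^2)$, so we may replace $\tau$ by $t$ inside the parentheses.
\end{proof}

\section{$I_k(\Omega)$ for nearly spherical sets}\label{sec:Ik}

We now compare Lemma \ref{radial} with Steiner's formula. The result is a form of the
expansion in \cite[Lemma 4.2]{VW}.

\begin{proposition}\label{expansion}
For $-1\leq k\leq n$,
\begin{align}
J_k=\ints(1+u)^{n-k}\,d\omega
+\bigg(\frac{(n-k)(k+1)}{2n}+O(\epsilon)\bigg)\|\nabla u\|^2.
\end{align}
\end{proposition}

\begin{proof}
By polar coordinates and Lemma \ref{radial}, for $0<t\leq1$,
\begin{align}
\frac{\Vol(\Omega+tB)}{\Vol(B)}&=\ints\rho_t^{n+1}\,d\omega\nonumber\\
&=\ints(\rho+t)^{n+1}\,d\omega+\frac{n+1}{2}\,t(1+t)^{n-1}\|\nabla u\|^2
+O(\epsilon)\|\nabla u\|^2.
\end{align}
The first two terms on the last line are polynomials in $t$ of degree at most $n+1$, and
so is the left side by \eqref{steiner}. Hence the error term is also such a polynomial.
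By Lagrange interpolation, its coefficients are fixed linear combinations of its values
at $n+2$ fixed points of $(0,1]$, so each coefficient is $O(\epsilon)\|\nabla u\|^2$.
Comparing the coefficients of $t^{k+1}$ gives
\begin{align}
\binom{n+1}{k+1}J_k=\binom{n+1}{k+1}\ints\rho^{n-k}\,d\omega
+\bigg(\frac{n+1}{2}\binom{n-1}{k}+O(\epsilon)\bigg)\|\nabla u\|^2,
\end{align}
where $\binom{n-1}{k}=0$ for $k=-1,n$. To conclude, use
$\binom{n-1}{k}=\frac{(n-k)(k+1)}{n(n+1)}\binom{n+1}{k+1}$.
\end{proof}

\section{Quantitative isoperimetric inequality for $\delta_{k,j}(\Omega)$}\label{sec:main}

With Proposition \ref{expansion} in hand, we can follow Fuglede's argument and treat the
cases $j=-1$ and $j\geq0$ together. We first bound the deficit below by $\|\nabla u\|^2$.

\begin{proposition}\label{fuglede}
Let $-1\leq j<k<n$, and suppose $I_j(\Omega)=I_j(B)$ and $\bary(\Omega)=0$. Then
\begin{align}
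\|\nabla u\|^2&\geq(2(n+1)-C\epsilon)\|u\|^2,\label{gap}\\
\delta_{k,j}(\Omega)&=\frac{(n-k)(k-j)}{2n}\big(\|\nabla u\|^2-n\|u\|^2\big)
+O(\epsilon)\|\nabla u\|^2,\label{second}\\
\delta_{k,j}(\Omega)&\geq
\bigg(\frac{(n+2)(n-k)(k-j)}{4n(n+1)}-C\epsilon\bigg)\|\nabla u\|^2.\label{coercive}
\end{align}
\end{proposition}

\begin{proof}
Set $E:=\|u\|^2+\|\nabla u\|^2$, so that $E=O(\epsilon^2)$. Expanding the power in
Proposition \ref{expansion}, we have for $-1\leq m<n$ that
\begin{align}\label{Jm}
\frac{J_m-1}{n-m}=\ints u\,d\omega+\frac{n-m-1}{2}\|u\|^2
+\frac{m+1}{2n}\|\nabla u\|^2+O(\epsilon)E.
\end{align}
Since $J_j=1$, the case $m=j$ shows that $\ints u\,d\omega=O(E)$. The barycenter condition
reads $\ints(1+u)^{n+2}x\,d\omega=0$, and $\ints x\,d\omega=0$, so also
$\ints ux\,d\omega=O(E)$. Thus the projection $\Pi u$ of $u$ onto the spherical harmonics
of degrees $0$ and $1$ satisfies $\|\Pi u\|^2=O(E^2)=O(\epsilon^2)E$. The harmonics of degree
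$\ell\geq2$ have eigenvalue $\ell(\ell+n-1)\geq2(n+1)$ for $-\Delta$. Therefore,
\begin{align}
\|\nabla u\|^2\geq2(n+1)\big(\|u\|^2-\|\Pi u\|^2\big)\geq2(n+1)\|u\|^2-C\epsilon^2E.
\end{align}
Rearranging gives \eqref{gap}, and in particular $E\leq2\|\nabla u\|^2$. Subtracting
\eqref{Jm} for $m=j$ from \eqref{Jm} for $m=k$ gives \eqref{second}. Finally,
\eqref{coercive} follows from \eqref{gap} and \eqref{second}, because
$1-\frac{n}{2(n+1)}=\frac{n+2}{2(n+1)}$.
\end{proof}

We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
For $k=n$, both $\delta_{k,j}(\Omega)$ and $c_{n,k,j}$ vanish, so let $k<n$. By Proposition
\ref{expansion}, $J_j=1+O(\epsilon)$. After dilating by a factor $1+O(\epsilon)$ and replacing
$\epsilon$ by $C\epsilon$, we may assume that $J_j=1$.

Set $f:=(1+u)^{n+1}$ and $\bar f:=\ints f\,d\omega=1+O(\epsilon)$. The ball $B_\Omega$ has
radius $\bar f^{1/(n+1)}$, so polar coordinates give
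\begin{align}\label{symdiff}
\frac{\Vol(\Omega\,\Delta\,B_\Omega)}{\Vol(\Omega)}=\frac1{\bar f}\ints|f-\bar f|\,d\omega.
\end{align}
Since $\bar f$ is the constant closest to $f$ in $L^2(\omega)$, the Cauchy--Schwarz inequality
yields
\begin{align}\label{asym}
\alpha(\Omega)\leq\frac{\|f-\bar f\|}{\bar f}\leq\frac{\|f-1\|}{\bar f}
\leq(n+1+C\epsilon)\|u\|.
\end{align}
Applying \eqref{coercive}, \eqref{gap}, and \eqref{asym} in turn, we conclude
\[
\delta_{k,j}(\Omega)\geq\bigg(\frac{(n+2)(n-k)(k-j)}{2n}-C\epsilon\bigg)\|u\|^2
\geq(c_{n,k,j}-C\epsilon)\,\alpha^2(\Omega).\qedhere
\]
\end{proof}

\section{Bounds on $\|u\|_{L^\infty}$}\label{sec:sup}

The passage from \eqref{coercive} to a uniform bound goes back to Fuglede in \cite{Fu89}.
We derive it from the standard embeddings on the sphere. If $\|w\|^2+\|\nabla w\|^2\leq1$,
then $\|w\|_{L^\infty}\leq C$ for $n=1$ and $\|w\|_{L^{2n/(n-2)}}\leq C$ for $n\geq3$. For
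$n=2$, the Trudinger--Moser inequality \cite{Mo} gives $\ints e^{w^2/C}\,d\omega\leq C$.

\begin{proof}[Proof of Theorem \ref{sup}]
Write $\delta:=\delta_{k,j}(\Omega)$ and $b:=\|u\|_{L^\infty}$. We may assume $b>0$. By
Proposition \ref{fuglede}, $\|u\|^2+\|\nabla u\|^2\leq C\delta$ and $\delta\leq1$, so the
embeddings apply to $w=u/\sqrt{C\delta}$. This settles $n=1$.

Since $|\nabla u|<1$, we have $|u|\geq b/2$ on a geodesic ball of radius $b/2$, whose measure
is at least $b^n/C$. For $n\geq3$, it follows that
$b^2\,b^{n-2}\leq C\|u\|^2_{L^{2n/(n-2)}}\leq C\delta$. For $n=2$, it follows that
$b^2e^{b^2/(C\delta)}\leq C$. If $b^2\geq\delta$, taking logarithms gives
$b^2\leq C\delta\log(A/\delta)$, where we may take $A\geq e$. If $b^2<\delta$, this bound is
immediate.
\end{proof}

\section{An upper bound on the constant}\label{sec:example}

Lastly, we test the inequality on a spherical harmonic of degree $2$.

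\begin{proof}[Proof of Theorem \ref{example}]
Let $Y(x):=x_1^2+x_2^2-x_3^2-x_4^2$. Then $\ints Y\,d\omega=0$ and
$\|\nabla Y\|^2=2(n+1)\|Y\|^2$. Let $\Omega_s$ have radial function $\lambda_s(1+sY)$, where
$\lambda_s>0$ is chosen so that $I_j(\Omega_s)=I_j(B)$. By Proposition \ref{expansion},
$\lambda_s=1+O(s^2)$, so $u=sY+O(s^2)$ in $C^2$. Since $\Omega_s=-\Omega_s$, the barycenter is
the origin, and \eqref{second} gives
\begin{align}\label{exdef}
\delta_{k,j}(\Omega_s)=(n+1)^2c_{n,k,j}\,s^2\|Y\|^2+O(s^3).
\end{align}

Next, set $K_z:=\Omega_s\cap(z+B_{\Omega_s})$. By symmetry and convexity, $K_{-z}=-K_z$ and
$K_0\supseteq\frac12(K_z+K_{-z})$. The Brunn--Minkowski inequality gives
$\Vol(K_0)\geq\Vol(K_z)$, so the infimum defining $\alpha(\Omega_s)$ is attained at $z=0$.
By \eqref{symdiff},
\begin{align}\label{exasym}
\alpha(\Omega_s)=(n+1)s\ints|Y|\,d\omega+O(s^2).
\end{align}

To evaluate the integrals, let $g$ be a standard Gaussian vector in $\mathbb{R}^{n+1}$. Then
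$Y(g)$ is the difference of two independent exponential variables of mean $2$, so it has
density $\frac14e^{-|r|/2}$. Hence $\mathbb{E}|Y(g)|=2$ and $\mathbb{E}Y(g)^2=8$. Also, $g/|g|$
has law $\omega$ and is independent of $|g|$, with $\mathbb{E}|g|^2=n+1$ and
$\mathbb{E}|g|^4=(n+1)(n+3)$. Therefore,
\begin{align}
\ints|Y|\,d\omega=\frac2{n+1},\qquad\|Y\|^2=\frac{8}{(n+1)(n+3)}.
\end{align}
Together with \eqref{exdef} and \eqref{exasym}, this gives the stated limit. The limit is
smaller than the constant in \eqref{VW2} exactly when
$\frac{2(n+1)}{n+3}<\frac{n^2}{2(n+2)}$. This is equivalent to $n(n-4)(n+3)>8$, which holds
for all $n\geq5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CL} M. Cicalese and G. P. Leonardi, \textit{A selection principle for the sharp
quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206 (2012), 617--643.

\bibitem{DGL} S. Ding, J. Gao, and G. Li, \textit{Stability of $L^p$-Brunn--Minkowski
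inequalities for volume and intrinsic volumes}, arXiv:2611.41430.

\bibitem{Fu86} B. Fuglede, \textit{Stability in the isoperimetric problem}, Bull. London
Math. Soc. 18 (1986), 599--605.

\bibitem{Fu89} B. Fuglede, \textit{Stability in the isoperimetric problem for convex or nearly
spherical domains in $\mathbb{R}^n$}, Trans. Amer. Math. Soc. 314 (1989), 619--638.

\bibitem{FMP} N. Fusco, F. Maggi, and A. Pratelli, \textit{The sharp quantitative isoperimetric
inequality}, Ann. of Math. 168 (2008), 941--980.

\bibitem{Gh} M. Ghomi, \textit{Mean curvatures and symmetry of convex hypersurfaces},
arXiv:2608.28410.

\bibitem{GS} H. Groemer and R. Schneider, \textit{Stability estimates for some geometric
inequalities}, Bull. London Math. Soc. 23 (1991), 67--74.

\bibitem{MPS} A. L. Masiello, G. Paoli, and F. Salerno, \textit{On some functionals for which
the ball is a saddle shape}, arXiv:2609.17083.

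\bibitem{Mo} J. Moser, \textit{A sharp form of an inequality by N. Trudinger}, Indiana Univ.
Math. J. 20 (1971), 1077--1092.

\bibitem{Sch} R. Schneider, \textit{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.,
Cambridge University Press, 2014.

\bibitem{VW} C. VanBlargan and Y. Wang, \textit{Quantitative quermassintegral inequalities for
nearly spherical sets}, arXiv:2201.04256. Statements and numbering refer to the arXiv text.

\bibitem{VW2} C. VanBlargan and Y. Wang, \textit{Stability of quermassintegral inequalities
along inverse curvature flows}, preprint, 2022.

\bibitem{WY} Y. Wang and S. Yang, \textit{Stability of Minkowski inequality for nearly spherical
sets}, arXiv:2511.21943.

\bibitem{ZZ} R. Zhou and T. Zhou, \textit{Stability of Alexandrov--Fenchel type inequalities for
nearly spherical sets in space forms}, arXiv:2306.02581.

\end{thebibliography}

\end{document}
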